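# The homology groups and homotopy types of connected quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which homology groups and which homotopy types a connected quandle can have. Here the homotopy type is the derived functor of the connected component functor, on which the covering theory of quandles is based.

We show that the homology groups of a finite connected quandle have orders of the form $|HQ_k|=c_{k-1}c_k$, for positive integers $c_1=1,c_2,c_3,\dots$. Conversely, in any finite range of degrees starting from $4$, every sequence of finite abelian groups with such orders occurs. The same holds from degree $3$ for quandles with $HQ_2=0$. We characterize the $n$-types of finite connected quandles, and we show that each of these quandles is a quotient of a finite $n$-connected one. Without the finiteness assumption, we determine all the homotopy types and show that the homology is arbitrary.

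## 1. Introduction

M. Eisermann classified the coverings of a connected quandle by a fundamental group, whose abelianization is the second quandle homology group [7]. V. Even derived these coverings from the connected component functor by categorical Galois theory [9]. F. Renaud carried the theory to the next dimension, with the link to homology as one of his objectives [23, 24]. In this article we ask what the higher invariants attached to the connected component functor can be, in all dimensions. We are mainly interested in finite quandles, which supply the cocycle invariants of knots [4].

### 1.1. Recalls and notations

**1.1.1. Quandles.** A *quandle* is a set $Q$ with an idempotent operation $\triangleleft$ whose right translations are automorphisms. We write $\pi_0(Q)$ for the set of orbits under these translations, and call $Q$ *connected* if there is exactly one orbit. The group $\mathrm{Pth}(Q)$ has generators $\underline x$ for $x\in Q$ and relations $\underline{x\triangleleft y}=\underline y^{-1}\underline x\,\underline y$. It acts on $Q$, and $\underline x\mapsto1$ defines a homomorphism $\deg\colon\mathrm{Pth}(Q)\to\mathbb Z$.

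For any group $G$ with a homomorphism $\deg$ to $\mathbb Z$, we write $G^\circ$ for the kernel. Eisermann's group $\pi_1(Q,x)$ is the stabilizer of $x$ in $\mathrm{Pth}(Q)^\circ$. The integral quandle homology of [4] is denoted by $HQ_k(Q)$.

**1.1.2. The homotopy type of a quandle.** Let $Q_\bullet\to Q$ be the simplicial resolution given by the free quandle comonad. We put
$$\Pi(Q)=|\pi_0(Q_\bullet)|.$$
For connected $Q$, we check in Section 2 that
$$\pi_1\Pi(Q)\cong\pi_1(Q,x),\qquad H_{k-1}(\Pi(Q))\cong HQ_k(Q)\quad(k\ge1).$$
Thus $Q$ and $\Pi(Q)$ have the same coverings, and the groups $\pi_k\Pi(Q)$ are higher fundamental groups of $Q$.

**1.1.3. Conventions on spaces.** Spaces have CW type. Fibres, pullbacks and pushouts are homotopical, and $X_{hG}$ is the Borel construction.

A space is *$\pi$-finite* if it is connected and all its homotopy groups are finite. Its reduced homology groups are then finite, and the converse holds for simply connected spaces. A *graded space* is a connected space $E$ with a surjection $\deg\colon\pi_1E\to\mathbb Z$. Its *page* is the associated infinite cyclic covering.

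For a map $f$, we write $H_i(f;M)$ for the relative homology of its mapping cylinder. We call $f$ *homologically $n$-connected* if $H_i(f;\mathbb Z)=0$ for $i\le n$. Between simply connected spaces, such a map is $n$-connected. The Serre spectral sequence gives the following fact, which also holds with coefficients in $\mathbb F_p$.

**(F)** A map over a simply connected base is homologically $n$-connected if and only if the induced map of fibres is.

### 1.2. The realization problem

Let $Q$ be finite and connected. The groups $HQ_k(Q)$, for $k\ge2$, are finite [8], and their exponents are bounded in [20, 26]. T. Nosaka recently described the rack space as a homotopy fibre, and computed the homology in all degrees for the tetrahedral quandle and for a family of cyclic Alexander quandles [18, 19]. We know of no earlier description of the sequences of groups which occur. Our main results are the following.

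**(A)** *For every finite connected quandle there are positive integers $c_1=1,c_2,c_3,\dots$ with $|HQ_k(Q)|=c_{k-1}c_k$ for all $k\ge2$* (Theorem 2.3.2).

**(B)** *Finite abelian groups $A_4,\dots,A_n$ are the groups $HQ_4,\dots,HQ_n$ of a finite connected quandle if and only if $|A_k|=c_{k-1}c_k$ for some positive integers $c_3,\dots,c_n$. For quandles with $HQ_2=0$, the same criterion, with $c_2=1$, describes the sequences $HQ_3,\dots,HQ_n$* (Theorem 5.2.2).

**(C)** *The $n$-types of finite connected quandles are those of the fibres of the maps $BH\to W$, where $H$ is a finite group and $W$ is the simply connected total space of an open book with binding $BH$ and $\pi$-finite page* (Definition 2.1.1 and Theorem 5.1.2).

**(D)** *For every $n$, every finite connected quandle is a quotient of a finite quandle $Q'$ such that $\Pi(Q')$ is $n$-connected* (Theorem 5.3.2).

**(E)** *The homotopy types of arbitrary connected quandles are the fibres of the maps from a connected aspherical space to a simply connected space. Their homology groups $HQ_k$, for $k\geq 2$, are arbitrary* (Theorem 3.2.1 and Corollary 3.2.2).

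The hypothesis $HQ_2=0$ in the second part of (B) cannot simply be dropped (Remark 5.2.3). We do not determine the possible pairs $(HQ_2,HQ_3)$.

### 1.3. Content

In Section 2 we show that $\Pi(Q)$ behaves like the binding of a fibred knot in a contractible space, and we deduce (A). Section 3 proves (E) from the Kan–Thurston theorem [13].

The amalgamated products used there are infinite, so finite quandles need a different method, which occupies Section 4. We replace the top homotopy group of a space by lower ones, using linear algebra over a large finite field. The unwanted homology is then cancelled by the monodromy, which acts through a suitable diagonal matrix. In Section 5 we deduce (C), (B) and (D). Section 6 lists some remaining questions.

## 2. The open book of a quandle

Our aim in this section is to compute $\Pi(Q)$ from a presentation of $Q$ by cosets.

### 2.1. Open books and peripheral triples

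We use a homotopical form of the open books of manifold theory (compare [22]).

**Definition 2.1.1.** An *open book* $(E,Y)$ consists of a graded space $E$ (the *exterior*), a connected space $Y$ (the *binding*), and a map $Y\times S^1\to E$ along which $\deg$ pulls back to the projection $\pi_1Y\times\mathbb Z\to\mathbb Z$. The *meridian* $t\in\pi_1E$ is the class of $S^1$. The *total space* $W$ is the pushout of
$$E\longleftarrow Y\times S^1\longrightarrow Y.$$
The open book is *$\pi$-finite* if $Y$ and the page of $E$ are.

By van Kampen's theorem, $\pi_1W=\pi_1E/\langle\langle t\rangle\rangle$. If this group is trivial, then $H_1(E)=\mathbb Z$. By the Mayer–Vietoris sequence, a map of open books which is homologically $n$-connected on exteriors and on bindings is so on total spaces.

**Definition 2.1.2.** A *peripheral triple* $(G,H,t)$ consists of a group $G$ with a homomorphism $\deg\colon G\to\mathbb Z$, an element $t$ of degree $1$ which normally generates $G$, and a subgroup $H\le G^\circ$ which commutes with $t$.

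Such a triple gives an open book $(BG,BH)$ with simply connected total space. Following Joyce [12], it also gives a quandle $Q(G,H,t)$. This is the set of right cosets of $L=H\times\langle t\rangle$, with
$$Lg\triangleleft Lh=Lgh^{-1}th.$$
It is connected, since the conjugates of $t$ generate $G$, and it is finite if $G^\circ$ is finite. Every connected quandle $Q$ arises in this way, from $(\mathrm{Pth}(Q),\pi_1(Q,x),\underline x)$.

### 2.2. The homotopy type as a fibre

The first lemma is the homological form of Szymik's comparison theorem [27], and we follow his argument.

**Lemma 2.2.1.** *We have $H_{k-1}(\Pi(Q))\cong HQ_k(Q)$ for $k\ge1$.*

*Proof.* Consider the double complex of quandle chains $CQ_i(Q_j)$, with $i\ge1$ and $j\ge0$. The functor $CQ_i$ depends only on the underlying set, and $Q_\bullet\to Q$ is a simplicial homotopy equivalence of simplicial sets. Hence $CQ_i(Q_\bullet)$ resolves $CQ_i(Q)$. For fixed $j$, the homology is $\mathbb Z[\pi_0Q_j]$, concentrated in degree $i=1$, because free quandles have no homology in degrees $\ge2$ [10]. Now compare the two spectral sequences. ∎

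The next statement is a quandle counterpart of Nosaka's fibre description of rack spaces [18, 19]. Our proof is independent of his.

**Proposition 2.2.2.** *Let $Q=Q(G,H,t)$, and let $W$ be the total space of $(BG,BH)$. Then $\Pi(Q)$ is the fibre of $BH\to W$. It is the binding of an open book whose exterior is the fibre of $BG\to W$ and whose total space is contractible. Moreover $\pi_1\Pi(Q)\cong\pi_1(Q,x)$.*

*Proof.* Suppose that a group $\Gamma$, equipped with a homomorphism $\deg$, acts on a set $X$. Suppose also that $\partial\colon X\to\Gamma$ satisfies
$$\partial(xg)=g^{-1}\partial(x)g,\qquad x\partial(x)=x,\qquad\deg\partial(x)=1.$$
The assignment
$$(x,g)\longmapsto\big((x,\partial(x)^{-\deg g}g),\ \deg g\big)$$
is an isomorphism from the action groupoid of $\Gamma$ to the product of the action groupoid of $\Gamma^\circ$ with $\mathbb Z$. Hence $X_{h\Gamma}\cong X_{h\Gamma^\circ}\times B\mathbb Z$, and we obtain a span, natural in $(X,\Gamma)$:
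$$B\Gamma\longleftarrow X_{h\Gamma}\longrightarrow X_{h\Gamma^\circ}.\tag{1}$$

For $(Q,G)$, with $\partial(Lg)=g^{-1}tg$, the pushout of (1) is $W$.

For the free quandle on a non-empty set $\Sigma$ and its group $\mathrm{Pth}$, the group $\Gamma$ is free on $\Sigma$, and $X=\coprod_{s\in\Sigma}\langle s\rangle\backslash\Gamma$ [12]. The span is then equivalent to $\bigvee_\Sigma S^1\leftarrow\Sigma\times S^1\to\Sigma$. Its pushout is contractible, and $X_{h\Gamma^\circ}\to\pi_0X$ is an equivalence.

Apply (1) to $Q_\bullet$ and $\Gamma_\bullet=\mathrm{Pth}(Q_\bullet)$, and realize. We obtain a map of spans
$$\begin{array}{ccccc}
|B\Gamma_\bullet|&\longleftarrow&\Pi(Q)\times S^1&\longrightarrow&\Pi(Q)\\
\downarrow&&\downarrow&&\downarrow\\
BG&\longleftarrow&BH\times S^1&\longrightarrow&BH,
\end{array}$$
where the top row has contractible pushout. The right square is a pullback. So is the left one: since $Q_\bullet\to Q$ is an equivariant weak equivalence, the top left map is equivalent to the pullback of the covering $Q_{hG}\to BG$.

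By Mather's first cube theorem [16], the top span is therefore the pullback of the bottom span along the induced map of pushouts $*\to W$. This proves the first two assertions.

Finally, $\Pi(Q)$ is equivalent to the covering of $|B\Gamma_\bullet^\circ|$ with fibre $Q$. As $\mathrm{Pth}$ preserves coequalizers, the base has fundamental group $\mathrm{Pth}(Q)^\circ$. So $\pi_1\Pi(Q)$ is the stabilizer $\pi_1(Q,x)$. ∎

### 2.3. The orders of the homology groups

**Lemma 2.3.1.** *If $Q$ is finite and connected, then $\mathrm{Pth}(Q)^\circ$ is finite, and $\Pi(Q)$ is the binding of a $\pi$-finite open book with contractible total space.*

*Proof.* Put $G=\mathrm{Pth}(Q)$ and $H=\pi_1(Q,x)$. The first assertion is noted in [7]. Indeed, the kernel of the action of $G$ on $Q$ is central and of finite index, so $G^\circ=[G,G]$ is finite by Schur's theorem.

The map $BH\times S^1\to BG$ is then a rational homology equivalence of spaces of finite type. Hence the simply connected space $W$ has finite reduced homology, and is $\pi$-finite. The binding and the page in Proposition 2.2.2 are the fibres of $BH\to W$ and $BG^\circ\to W$, so they are $\pi$-finite too. ∎

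**Theorem 2.3.2.** *For every finite connected quandle $Q$ there are positive integers $c_1=1,c_2,c_3,\dots$ such that $|HQ_k(Q)|=c_{k-1}c_k$ for all $k\ge2$.*

*Proof.* Let $(E,Y)$ be the open book of Lemma 2.3.1, with page $F$ and total space $W\simeq *$. Excision gives
$$H_k(E,Y\times S^1)\cong H_k(W,Y)\cong\widetilde H_{k-1}(Y).$$
This group is $HQ_k(Q)$ for $k\ge2$, and it vanishes for $k=1$.

The groups $M_k=H_k(F,Y\times\mathbb R)$ are finite. Milnor's sequence for an infinite cyclic covering [17] reads
$$0\to\operatorname{coker}(t-1\mid M_k)\to H_k(E,Y\times S^1)\to\ker(t-1\mid M_{k-1})\to0.$$
The kernel and the cokernel of $t-1$ on the finite group $M_k$ have the same order, which we take as $c_k$. The case $k=1$ gives $c_1=1$. ∎

**Example 2.3.3.** The order of $HQ_2(Q)$ always divides that of $HQ_3(Q)$. For $k\ge3$, if $HQ_{k-1}(Q)$ and $HQ_{k+1}(Q)$ vanish, then so does $HQ_k(Q)$.

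For the tetrahedral quandle, [18] gives the orders $2,2^3,2^4,2^7,2^{13}$ in degrees $2$ to $6$. Here $c_2,\dots,c_6$ are $2,2^2,2^2,2^5,2^8$.

## 3. Arbitrary connected quandles

We now prove a converse to Proposition 2.2.2, with the amalgamation technique of Baumslag, Dyer and Heller [1].

### 3.1. A relative Kan–Thurston construction

We use the following part of [14, Theorem A]. To each connected simplicial complex $K$ one can attach an aspherical complex $K'$ and a homology equivalence $K'\to K$. The construction is natural for inclusions, and it sends them to $\pi_1$-injective inclusions.

**Lemma 3.1.1.** *Every map $BG\to E$ to a connected space extends to a homology equivalence $BG'\to E$, for some group $G'\supseteq G$.*

*Proof.* Represent the map by an inclusion $K_0\subseteq K$ of simplicial complexes, and let $D$ be the cone on $K_0$. Then $D'$ is aspherical and acyclic. In the span
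$$K_0\times D'\longleftarrow K_0'\longrightarrow K',$$
all spaces are aspherical and both maps are $\pi_1$-injective. The pushout is therefore $BG'$, for an amalgamated product $G'$ containing $G$. It maps to $K$, extending the inclusion of $K_0$. The left map of the span is a homology equivalence, hence so are $K'\to BG'$ and $BG'\to K$. ∎

### 3.2. The possible homotopy types

**Theorem 3.2.1.** *A space is equivalent to $\Pi(Q)$ for some connected quandle $Q$ if and only if it is the fibre of a map $BH\to W$, where $H$ is a group and $W$ is simply connected.*

*Proof.* Necessity is Proposition 2.2.2. Conversely, let $E$ be the pushout of $W\leftarrow BH\to BH\times S^1$. Then $\pi_1E=\mathbb Z$, and the total space of the open book $(E,BH)$ is $W$, as a space under $BH$.

Starting from $G_0=H\times\langle t\rangle$, we build groups $G_0\subseteq G_1\subseteq\cdots$ with compatible maps $BG_i\to E$. These maps define the degree.

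- For odd $i$, use Lemma 3.1.1 to make $BG_i\to E$ a homology equivalence.
- For even $i>0$, let $G_i$ be the HNN extension of $G_{i-1}$ which has, for each $g\in G_{i-1}^\circ$, a stable letter conjugating $t$ to $gt$. These two elements have infinite order, so $BG_i$ is obtained from $BG_{i-1}$ by attaching annuli. They have the same image in $\pi_1E$, so the map to $E$ extends.

Let $G$ be the union. Then $(G,H,t)$ is a peripheral triple, and $BG\to E$ is a homology equivalence. The induced map of total spaces is a homology equivalence of simply connected spaces under $BH$, hence an equivalence. We conclude by Proposition 2.2.2. ∎

**Corollary 3.2.2.** *Let $A_2,A_3,\dots$ be abelian groups and let $H$ be a group. There is a connected quandle with $HQ_k\cong A_k$ for all $k\ge2$. There is also one with $\pi_1\Pi\cong H$ and $\pi_k\Pi\cong A_k$ for all $k\ge2$.*

*Proof.* For the first quandle, map to a point an aspherical space with the homology of a suitable wedge of Moore spaces. For the second, use the constant map $BH\to\prod_kK(A_k,k+1)$. ∎

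## 4. Aspherical models built from finite groups

The goal of this section is Theorem 4.3.2, which takes the place of Lemma 3.1.1 for finite quandles. In Sections 4.1 and 4.2, $\mathbb F$ is the field with $q=p^r$ elements, and homology has coefficients in $\mathbb F_p$ unless stated otherwise. We use Quillen's theorem [21, Theorem 6]:
$$H_i(GL_d(\mathbb F))=0\qquad\text{for }0<i<r(p-1)\text{ and all }d.\tag{2}$$

### 4.1. Contraction of tensors

Let $a$ and $b$ be simplicial $\mathbb F$-vector spaces, finite-dimensional in each degree, with $a_0=b_0=0$. Tensor products are taken degreewise. For $V=\mathbb F^d$, evaluation of $V^*$ on $V$ gives a $GL(V)$-invariant simplicial map
$$\mu\colon C=(a\otimes V)\times(V^*\otimes b)\longrightarrow a\otimes b.$$
Let $\Psi$ be its fibre over $0$. Then $\Psi_{hGL(V)}$ is the fibre of $C_{hGL(V)}\to|a\otimes b|$. The space $|C|$ is connected, and $|a\otimes b|$ is simply connected by the Eilenberg–Zilber theorem. So $\Psi$ is connected.

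Let $R_j$ be the set of triples $(a',b',x)$, where $a'\le a_j$ and $b'\le b_j$ are subspaces and $x\in a'\otimes b'$. Taking images under the simplicial operators makes $R$ a simplicial set.

**Lemma 4.1.1.** *The projection $R\to a\otimes b$ is a weak equivalence.*

*Proof.* Pairs of subspaces $(a',b')$ form a simplicial monoid $\Lambda$ under addition. It is connected, since $\Lambda_0$ is a point, and it is idempotent. Every element $y$ of its homotopy groups thus satisfies $2y=y$, so $\Lambda$ is contractible.

Let $\Lambda$ act on $R$ by adding subspaces and leaving $x$ unchanged. Since $\Lambda$ is contractible, the inclusion of $R$ in the bar construction $B(*,\Lambda,R)$ is a weak equivalence.

In degree $j$, this bar construction is the nerve of the action category of $\Lambda_j$ on $R_j$. That category is a disjoint union indexed by $x\in a_j\otimes b_j$. On the part indexed by $x$, the absorbing element $(a_j,b_j)$ of $\Lambda_j$ defines a natural transformation from the identity to the constant functor at $(a_j,b_j,x)$. Each part is therefore contractible, and $B(*,\Lambda,R)\to a\otimes b$ is a weak equivalence. ∎

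The next proposition is in the spirit of the Betley–Suslin comparison between the homology of $GL_d(\mathbb F)$ and functor homology [3, 11]. The matrix groups in its proof are finite relatives of the acyclic groups with prescribed centre of [2].

**Proposition 4.1.2.** *For all $n,D\ge0$ there is an integer $d_0$, independent of $\mathbb F$, with the following property. If $\dim a_j,\dim b_j\le D$ for $j\le n+1$, and if $d\ge d_0$ and $r>n$, then $\widetilde H_i(\Psi_{hGL(V)})=0$ for $i\le n$.*

*Proof.* We use induction on $n$. The case $n=0$ was noted above. Let $n\ge1$, and consider
$$C_{hGL(V)}\longrightarrow C/GL(V)\longrightarrow R\longrightarrow a\otimes b,\tag{3}$$
where the middle map is defined below. By (F) and Lemma 4.1.1, it suffices to show that the first two maps have no relative homology in degrees $\le n+1$.

*The orbits.* A $j$-simplex of $C$ is a pair of linear maps $f\colon a_j^*\to V$ and $g\colon V\to b_j$. We send it to $(\operatorname{im}f^*,\operatorname{im}g,gf)\in R_j$. Choose a decomposition
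$$V=V_0\oplus V_1\oplus V_2\oplus V_3,\qquad\ker g=V_0\oplus V_1,\qquad\operatorname{im}f=V_1\oplus V_2.$$

Suppose that $(f',g')$ has the same image in $R_j$. Define $\gamma$ on $\operatorname{im}f$ by $\gamma f=f'$, and on $V_3$ by lifting $g$ through $g'$. On $V_0$, let $\gamma$ be an isomorphism onto a complement of $\operatorname{im}f'\cap\ker g'$ in $\ker g'$. Then $g'\gamma=g$ and $\gamma$ is injective on $\ker g$. So $\gamma\in GL(V)$, and it carries $(f,g)$ to $(f',g')$. Thus $C/GL(V)\to R$ is injective.

If $d\ge2D$, it is also surjective in degrees $j\le n+1$. To obtain $(a',b',x)$, write $V=a'^*\oplus b'\oplus V'$, let $f$ be the restriction map onto $a'^*$, and let $g=(x,\mathrm{id},0)$. This settles the second map of (3).

*The stabilizers.* Let $j\le n+1$. The stabilizer of $(f,g)$ consists of the automorphisms which fix $V_2$ pointwise and act on $V_1\oplus V_0\oplus V_3$ by a matrix
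$$\begin{pmatrix}1&u&w\\0&\gamma&v\\0&0&1\end{pmatrix},\qquad\gamma\in GL(V_0).$$
It is a central extension of
$$\big(\operatorname{Hom}(V_3,V_0)\oplus\operatorname{Hom}(V_0,V_1)\big)\rtimes GL(V_0)$$
by $\operatorname{Hom}(V_3,V_1)$. The extension cocycle sends a pair of matrices to $uv'$. This is the cup product of the two tautological twisted $1$-cocycles $u\gamma^{-1}$ and $v$.

Up to sign, this cup product is represented by the contraction map for the nerves of the groups $V_3^*$ and $V_1$, with $V_0$ in place of $V$. The classifying space of the stabilizer is therefore the corresponding space $\Psi_{hGL(V_0)}$. Now $\dim V_1,\dim V_3\le D$ and $\dim V_0\ge d-2D$. By induction, once $d$ exceeds a bound depending only on $n$ and $D$, all these stabilizers have trivial reduced homology in degrees $\le n-1$.

In simplicial degree $j$, the $i$-th relative homology group of the first map of (3) is
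$$\bigoplus_{\text{orbits in }C_j}\widetilde H_{i-1}(\text{stabilizer}).$$
We have shown that it vanishes when $j\ge1$ and $i+j\le n+1$. For $j=0$ the only stabilizer is $GL(V)$, and the group vanishes for $i\le n+1$ by (2). The spectral sequence of a simplicial space now gives the claim. ∎

### 4.2. From the general linear group to one diagonal matrix

Fix $p$, integers $m\ge2$ and $n\ge1$, and a finite-dimensional $\mathbb F_p$-vector space $I$. Put $I_{\mathbb F}=I\otimes_{\mathbb F_p}\mathbb F$. Using the reduced linearizations of the spheres $S^j=\Delta^j/\partial\Delta^j$, we take
$$a=I_{\mathbb F}\otimes\widetilde{\mathbb F}[S^{m-1}],\qquad b=\widetilde{\mathbb F}[S^1].$$
The contraction becomes a $GL(I)\times GL(V)$-equivariant map
$$\mu\colon K(I_{\mathbb F}\otimes V,m-1)\times K(V^*,1)\longrightarrow K(I_{\mathbb F},m).\tag{4}$$

The dimensions of $a_j$ and $b_j$ over $\mathbb F$ do not depend on $r$. We may therefore fix $d>2n$ large enough for Proposition 4.1.2, and then let $r$ grow.

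Let $T$ and $U$ be the diagonal and the upper unitriangular subgroups of $GL(V)$, and let $\lambda_1,\dots,\lambda_d$ be the coordinates of $T$. For a simple reflection $s$, let $P_s\supset UT$ be the associated minimal parabolic subgroup, with unipotent radical $U_s$. Call a character of $T$ *basic* if it is trivial or has the form $\lambda_\alpha^{\pm p^j}$ or $(\lambda_\alpha/\lambda_\beta)^{p^j}$, with $j\in\mathbb Z/r$.

**Lemma 4.2.1.** *Let $U'$ be $U$ or one of the $U_s$, and let $i\le n$. Then $\dim H_i(\Psi_{hU'})=O(r^n)$. Every character of $T$ in $H_i(\Psi_{hU'})\otimes\mathbb F$ is a product of at most $n$ basic characters.*

*Proof.* We use the $T$-equivariant fibrations
$$\Psi\to\Psi_{hU'}\to BU',\qquad K(I_{\mathbb F},m-1)\to\Psi\to|C|,$$
and a central series of $U'$ whose quotients are root subgroups. The order of $T$ is prime to $p$, and $p$-groups act unipotently on $\mathbb F_p$-vector spaces. The Serre spectral sequences therefore show that $H_i(\Psi_{hU'})$ is a $T$-subquotient of the $i$-th homology of a product of spaces $K(\mathbb F,l)$, with $l\in\{1,m-1\}$. The number of factors does not depend on $r$, and $T$ acts on each factor through a basic character.

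Since $K(\mathbb F,l)=K(\mathbb F_p,l)^r$, the Künneth formula gives the dimension bound.

By the Cartan–Serre computation, the algebra $H^*(K(\mathbb F,l))$ is generated by the images of $H^l=\operatorname{Hom}(\mathbb F,\mathbb F_p)$ under Steenrod operations. These operations are linear and equivariant, and $\mathbb F^\times$ acts on $H^l\otimes\mathbb F$ by the characters $\lambda^{-p^j}$. A monomial of degree $\le n$ involves at most $n$ generators. Dualizing gives the second assertion. ∎

The next lemma is a comparison with the Borel subgroup, of the kind familiar from generic cohomology [5].

**Lemma 4.2.2.** *For large $r$, we have $H_i(\Psi_{hU})_T=0$ for $1\le i\le n$.*

*Proof.* For an $\mathbb F_pGL(V)$-module $M$, put $\mathcal H(M)=H_i(\Psi_{hGL(V)};M)$. Let $\mathcal F$ be the permutation module on complete flags. Then $\mathcal H(\mathcal F)=H_i(\Psi_{hUT})=H_i(\Psi_{hU})_T$, and $\mathcal H(\mathbb F_p)=0$ by Proposition 4.1.2.

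Let $\mathcal F_s$ be the kernel of $\mathcal F\to\mathbb F_p[GL(V)/P_s]$. It is induced from the augmentation kernel $\mathrm{St}$ of $\mathbb F_p[P_s/UT]$. This is the Steinberg module of $P_s/U_s$, which is the product of $GL_2(\mathbb F)$ with a torus. It is simple and projective, of dimension $q$. Hence
$$\mathcal H(\mathcal F_s)=\big(H_i(\Psi_{hU_s})\otimes\mathrm{St}\big)_{P_s/U_s}.$$
The dual of this space is $\operatorname{Hom}_{P_s/U_s}(\mathrm{St},H^i(\Psi_{hU_s}))$. It vanishes for large $r$, because $\dim H^i(\Psi_{hU_s})<q$ by Lemma 4.2.1.

For a permutation $w$, let $\theta_w$ be the endomorphism of $\mathcal F$ which sends a flag to the sum of the flags in relative position $w$ to it. The image of $\theta_s$ lies in $\mathcal F_s$, since $q=0$ in $\mathbb F_p$. For $w\ne1$, the operator $\theta_w$ is a product of operators $\theta_s$ along a reduced word, so $\mathcal H(\theta_w)=0$.

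Thus $\sum_w\theta_w$ induces the identity of $\mathcal H(\mathcal F)$. But this sum sends every flag to the sum of all flags, so it factors through $\mathbb F_p$. Hence $\mathcal H(\mathcal F)=0$. ∎

**Proposition 4.2.3.** *Fix $e\ge1$. For large $r$, the following hold.*

1. *The spaces $\Psi_{hSL(V)}$ and $BSL(V)$ have trivial reduced $\mathbb F_p$-homology in degrees $\le n$, and $\Psi_{hSL(V)}\to BSL(V)$ is homologically $n$-connected.*
2. *There is $\tau\in T$ such that $\tau^e-1$ is invertible on $\widetilde H_i(\Psi_{hU};M)$, for all $i\le n$ and all abelian groups $M$.*

*Proof.* Let $\chi$ be a character of $T$ which occurs in $H_i(\Psi_{hU})\otimes\mathbb F$, with $1\le i\le n$. It is non-trivial by Lemma 4.2.2. By Lemma 4.2.1, there are $O(r^n)$ such characters, and each involves at most $2n<d$ coordinates.

(1) The character $\chi$ is non-trivial on one coordinate and trivial on another, so it is non-trivial on $T\cap SL(V)$. Hence the subgroup $UT\cap SL(V)$ gives a Borel construction with no homology in degrees $1$ to $n$. Its index in $SL(V)$ is prime to $p$, so the transfer gives $H_i(\Psi_{hSL(V)})=0$ in these degrees. The same holds for $BSL(V)$, which is a retract because $\Psi$ has a fixed point.

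The homotopy groups of $\Psi$ are finite $p$-groups. The integral relative homology groups of $\Psi_{hSL(V)}\to BSL(V)$ are therefore finite $p$-groups, and they vanish in degrees $\le n$ by the preceding paragraph.

(2) On some coordinate, $\chi$ is a non-trivial character $\lambda\mapsto\lambda^w$, where $w$ is a sum of at most $n$ terms $\pm p^j$. The exponents $j$ leave a gap of length at least $r/n$ in $\mathbb Z/r$. Raising the character to a power of $p$ rotates the exponents and preserves the order. We may thus assume that all exponents lie in $[0,r-r/n]$, so that $0<|w|\le np^{r-r/n}$. Then
$$\operatorname{ord}\chi\ \ge\ \frac{q-1}{|w|}\ \ge\ \frac{p^{r/n}}{2n}.$$
The kernels of the characters $\chi^e$ together cover a proportion $O(r^np^{-r/n})$ of $T$. For large $r$ we can choose $\tau$ outside all of them.

Now $\tau^e-1$ is invertible on $\widetilde H_i(\Psi_{hU};\mathbb F_p)$, and hence on its submodule $\widetilde H_i(\Psi_{hU};\mathbb Z)/p$. As $\widetilde H_i(\Psi_{hU};\mathbb Z)$ is a finite $p$-group, it is invertible on this group too. The universal coefficient theorem gives the result for $M$. ∎

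### 4.3. Removing the higher homotopy groups

**Definition 4.3.1.** A space has *type I* if it is $\pi$-finite and has only finitely many non-trivial homotopy groups. A graded space has *type II* if its page has type I. A *coefficient system* on such a space $X$ is a finitely generated abelian group $M$ on which $\pi_1X$ acts through a finite quotient.

An *$(M,n)$-model* of $X$ consists of a space $X'$ of the same type, a finite perfect group $S$, and a map $f\colon X'\to X\times BS$ with $H_i(f;M)=0$ for $i\le n$. In type II we also require that $S=1$ and that:

- (a) $\pi_1f$ is surjective, preserves the degree, and has solvable kernel;
- (b) for every group $L$, every $\pi_1$-injective map $BL\to X$ lifts up to homotopy to $X'$.

Models can be composed: a model of $X'$, for the pullback of $M$, is a model of $X$, with the product of the two perfect groups.

**Theorem 4.3.2.** *Let $X$ have type I or II, let $M$ be a coefficient system, and let $n\ge1$. Then $X$ has an aspherical $(M,n)$-model. If the groups $\pi_iX$, for $i\ge2$, are $p$-groups, we may also arrange that $\widetilde H_i(S;\mathbb F_p)=0$ for $i\le n$.*

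*Proof.* Suppose that $\pi_iX=0$ for $i>m$. We use induction on $m$ and, for fixed $m$, on $|\pi_mX|$, for all coefficient systems at once. The case $m=1$ is trivial, so let $m\ge2$ and $\pi_mX\ne0$.

*Step 1: reduction to two homotopy groups.* Choose a prime $p$ dividing $|\pi_mX|$, and let $A$ be the subgroup of $\pi_mX$ annihilated by $p$. There is a fibration $X\to X_0$ with fibre $K(A,m)$, where $\pi_mX_0=\pi_mX/A$ and the other homotopy groups are unchanged.

By induction, $X_0$ has an aspherical model $BG$ for the coefficient system $\bigoplus_{j\le n}H_j(K(A,m);M)$. By the relative Serre spectral sequence, $BG\times_{X_0}X$ is an $(M,n)$-model of $X$. Conditions (a) and (b) carry over because $\pi_1X=\pi_1X_0$.

We may thus assume that the only homotopy groups of $X$ are $\pi_1X=G$ and $\pi_mX=A$. It suffices to find a model $X'$ with $\pi_iX'=0$ for $i\ge m$.

*Step 2: the construction.* Put $G_0=1$ in type I. In type II put $G_0=\langle t\rangle$, where $\deg t=1$. In both cases $G_0$ has finite index, so $A$ embeds in the finite module $I=\operatorname{Coind}_{G_0}^GA$. By the Mackey formula and Shapiro's lemma,
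$$H^j(L;I_{\mathbb F})=0\qquad\text{for all }L\le G\text{ and }j\ge2.\tag{5}$$

In type II, choose $e\geq 1$ such that $t^e$ is central in $G$ and acts trivially on $I$ and $M$. In type I put $e=1$. Now choose $\mathbb F$, $V$ and $\tau$ by Proposition 4.2.3.

By (5), the $k$-invariant of $X$ vanishes in $H^{m+1}(G;I_{\mathbb F})$. Hence there is a map $X\to K(I_{\mathbb F},m)_{hG}$ over $BG$ which induces the inclusion on $\pi_m$. Its fibre is $K(I_{\mathbb F}/A,m-1)$. Define a subgroup of $G\times GL(V)$ by
$$\widehat G=\begin{cases}G\times SL(V)&\text{in type I},\\ \{(g,u\tau^{\deg g}):g\in G,\ u\in U\}&\text{in type II}.\end{cases}$$
Using (4), we form the pullback
$$\begin{array}{ccc}X'&\longrightarrow&C_{h\widehat G}\\ \downarrow&&\downarrow\\ X&\longrightarrow&K(I_{\mathbb F},m)_{hG}.\end{array}$$
The top map has fibre $K(I_{\mathbb F}/A,m-1)$, and $|C|$ has finite homotopy groups, concentrated in degrees $1$ and $m-1$. So $X'$ has the same type as $X$, and $\pi_iX'=0$ for $i\ge m$.

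*Step 3: type I.* The group $S=SL(V)$ is perfect, since $d\ge3$. Over $X$, the map $X'\to X\times BS$ induces $\Psi_{hSL(V)}\to BSL(V)$ on fibres. It is a model by Proposition 4.2.3(1). The higher homotopy groups of $X'$ are $p$-groups, so the last assertion of the theorem follows by the same induction.

*Step 4: type II.* The fibre of $X'\to X$ is $\Psi_{hU}$. It is connected and its fundamental group is a finite $p$-group, which gives (a).

For $j\le n$, consider the local system $D_j=\widetilde H_j(\Psi_{hU};M)$ on $X$. The element $z=t^e$ acts on it through its lift $(z,\tau^e)\in\widehat G$, that is, as $\tau^e$. So $z-1$ is invertible on $D_j$. As $z$ acts trivially on $A$, it follows that $z-1$ is invertible on $H_*(K(A,m);D_j)$.

A central element acts trivially on the homology of its group, with any coefficients. Hence
$$H_*\big(G;H_*(K(A,m);D_j)\big)=0,$$
and so $H_*(X;D_j)=0$. The Serre spectral sequence of $X'\to X$ gives the homological condition.

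Finally, let $BL\to X$ be $\pi_1$-injective. By (5), the composite $BL\to K(I_{\mathbb F},m)_{hG}$ is homotopic to a map into the zero section. The zero section lifts to $C_{h\widehat G}$, by means of the homomorphism $g\mapsto(g,\tau^{\deg g})$ and the fixed point $0\in C$. This gives (b). ∎

## 5. Finite connected quandles

We now turn $\pi$-finite open books into peripheral triples, and then construct the open books we need. Homology is again integral.

### 5.1. The possible $n$-types

Condition (b) of Definition 4.3.1 applies only to $\pi_1$-injective maps. The following lemma provides the injectivity.

**Lemma 5.1.1.** *Let $L$ be a finite group and let $\nu\ge1$. There is a $\pi_1$-injective map $BL\to Z$, where $Z$ has type I, the group $\pi_1Z$ is non-abelian simple, and $\widetilde H_i(Z)=0$ for $i\le\nu$.*

*Proof.* The space $BGL(\mathbb F_2)^+$ is $2$-connected and $\pi$-finite [21]. It is an H-group whose addition corresponds to the direct sum of representations [15]. Let $K$ be its $(\nu+1)$-st Postnikov section. By homological stability [28], the map $BGL_d(\mathbb F_2)\to K$ is homologically $(\nu+1)$-connected for large $d$. By (F), its fibre $Z$ has the required homology, and $\pi_1Z=GL_d(\mathbb F_2)$.

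The group $[BL,K]$ is finite. Hence arbitrarily large multiples of the regular representation of $L$ have trivial class in it. Such a multiple is faithful and lifts to $Z$. ∎

**Theorem 5.1.2.** *Let $n\ge1$. A space has the $n$-type of $\Pi(Q)$, for some finite connected quandle $Q$, if and only if it has the $n$-type of the fibre of $BH\to W$, for some $\pi$-finite open book $(E,BH)$ with simply connected total space $W$.*

*Proof.* Necessity follows from Proposition 2.2.2 and Lemma 2.3.1.

Conversely, put $\nu=n+2$. Suppose that we change $E$ by a homologically $\nu$-connected map under $BH\times S^1$, in either direction, keeping the meridian a normal generator. Then $W$ changes by a $\nu$-connected map under $BH$, so the $n$-type of the fibre is unchanged. We make three such changes.

First, replace $E$ by its $\nu$-th Postnikov section, which has type II.

Second, take $Z$ from Lemma 5.1.1 for $L=H\times\mathbb Z/2$. Replace $E$ by $E\times Z$, using the map $BH\times S^1\to BL\to Z$. The new meridian is $(t,s)$ with $s\ne1$. Its normal closure contains $1\times[s,\pi_1Z]=1\times\pi_1Z$, and hence is the whole group. The map $BH\times S^1\to E$ is now $\pi_1$-injective.

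Third, take an aspherical $(\mathbb Z,\nu)$-model $BG\to E$ by Theorem 4.3.2. By (b), the group $H\times\langle t\rangle$ embeds in $G$ compatibly with the maps to $E$. The group $G/\langle\langle t\rangle\rangle$ is a quotient of $\ker(G\to\pi_1E)$, so it is solvable by (a). It is also perfect, because $H_1(G)\cong H_1(E)=\mathbb Z$ is generated by $t$. Hence it is trivial.

Thus $(G,H,t)$ is a peripheral triple with $G^\circ$ finite. By Proposition 2.2.2, the quandle $Q(G,H,t)$ is as required. ∎

If we only ask for homology, the binding need not be aspherical. This gives a converse to Lemma 2.3.1.

**Corollary 5.1.3.** *Let $(E,Y)$ be a $\pi$-finite open book with contractible total space, and let $n\ge1$. There is a finite connected quandle $Q$ with $HQ_k(Q)\cong H_{k-1}(Y)$ for $1\le k\le n$.*

*Proof.* Put $\nu=n+2$, and replace $E$ and $Y$ by their $\nu$-th Postnikov sections. The total space $W$ remains $\nu$-connected.

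Take an aspherical $(\mathbb Z,\nu)$-model $BH\to Y\times BS$. The plus construction $J=BS^+$ is simply connected and $\pi$-finite, and $BH\to Y\times J$ is homologically $\nu$-connected. This map defines a $\pi$-finite open book $(E\times J,BH)$. Its total space $W'$ is simply connected, and the composite $W'\to W\times J\to J$ is $\nu$-connected. Consider the maps of fibres
$$\operatorname{fib}(BH\to W')\longrightarrow\operatorname{fib}(BH\to J)\longrightarrow\operatorname{fib}(Y\times J\to J)=Y.$$
The first is $(\nu-1)$-connected, and the second is homologically $\nu$-connected by (F). Apply Theorem 5.1.2 and Lemma 2.2.1. ∎

The higher homotopy groups satisfy no analogue of Theorem 2.3.2.

**Corollary 5.1.4.** *Any finite abelian $p$-groups $A_2,\dots,A_n$ are the $p$-primary parts of $\pi_2\Pi(Q),\dots,\pi_n\Pi(Q)$, for some finite connected quandle $Q$.*

*Proof.* Put $X=\prod_kK(A_k,k+1)$ and $\nu=n+2$. Take an aspherical $(\mathbb Z,\nu)$-model $BH\to X\times BS$ as in the last assertion of Theorem 4.3.2. Then $J=BS^+$ has no $p$-torsion in its homotopy groups of degree $\le\nu$.

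The total space of $(X\times J\times S^1,BH)$ is simply connected and has a $\nu$-connected map to $X\times J$. Theorem 5.1.2 gives a quandle with $\pi_k\Pi(Q)\cong A_k\times\pi_{k+1}J$ for $2\le k\le n$. ∎

### 5.2. The possible homology groups

**Lemma 5.2.1.** *Let $A_3,\dots,A_n$ be finite abelian groups with $|A_k|=c_{k-1}c_k$, where the $c_k$ are positive integers and $c_2=1$. There is a $\pi$-finite open book with contractible total space whose binding $Y$ is simply connected and has $H_{k-1}(Y)\cong A_k$ for $3\le k\le n$.*

*Proof.* After appending $A_{n+1}=\mathbb Z/c_n$ and increasing $n$, we may assume that $c_n=1$.

*A chain of Moore spaces.* Fix a prime $p$, with valuation $v_p$. Put $\mathcal M(j,s)=S^j\cup_{p^s}e^{j+1}$, and read $\mathcal M(j,0)$ as a point. The cone of each of the following maps has reduced homology $\mathbb Z/p^u$, concentrated in degree $k-1$:

1. a map $\mathcal M(k-2,s)\to\mathcal M(k-2,s-u)$ which is surjective in homology, for $u\le s$;
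2. the collapse followed by the inclusion $\mathcal M(k-2,s)\to S^{k-1}\to\mathcal M(k-1,u-s)$, for $0<s<u$;
3. a map $\mathcal M(k-1,s)\to\mathcal M(k-1,s+u)$ which is injective in homology.

This is clear for (1) and (3). For (2), the cellular complex of the cone has generators $x,y$ in degree $k-1$, with relations $y=\pm p^sx$ and $p^{u-s}y=0$.

Start from $\mathcal M(k-2,v_p(c_{k-1}))$, and use one map for each summand $\mathbb Z/p^u$ in a cyclic decomposition of the $p$-primary part of $A_k$. Use maps (1) while this is possible, then a map (2) if necessary, and then maps (3). The exponents $u$ add up to $v_p(c_{k-1})+v_p(c_k)$, so we arrive at $\mathcal M(k-1,v_p(c_k))$.

Doing this for $k=3,\dots,n$ gives a chain from a point to a point. Since $c_2=1$, all its spaces are simply connected. We concatenate these chains over the finitely many relevant primes, and obtain
$$*=Z_0\to Z_1\to\cdots\to Z_l=*.$$
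Let $Z=\bigvee_iZ_i$, and let $\sigma\colon Z\to Z$ be the nilpotent map defined by the chain. Its cone $Y=Z\cup_\sigma CZ$ is the wedge of the cones of the individual maps. So $Y$ is simply connected and $\pi$-finite, with the required homology.

*The page and the monodromy.* Let $F$ be obtained from $Y$ by attaching a cone on the subcomplex $Z$. Then $F/Y=\Sigma Z$. There is also an equivalence $\varphi\colon\Sigma Z\to F$, inverse to the collapse $F\to Y/Z=\Sigma Z$ of the new cone. Let $\rho\colon F\to F/Y$ be the quotient map. By the Puppe sequence, $\rho\varphi$ induces $\pm\Sigma\sigma$ in homology.

Pinching the new cone gives a map
$$h\colon F\longrightarrow F\vee\Sigma Z\xrightarrow{(\mathrm{id},\varphi)}F,$$
which is the identity on $Y$. On reduced homology, $h_*=1+\varphi_*\rho_*$ is unipotent. As $F$ is simply connected, $h$ is an equivalence. Its mapping torus $E$ contains $Y\times S^1$ and has page equivalent to $F$. Thus $(E,Y)$ is a $\pi$-finite open book.

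Its total space $W=E\cup(Y\times D^2)$ is simply connected. The subspace $F\cup(Y\times D^2)$ is equivalent to $F$, and the quotient of $W$ by this subspace is $\Sigma(F/Y)$. The connecting homomorphism $H_i(F,Y)\to\widetilde H_i(F)$ sends a relative cycle $z$ to $\pm(h(z)-z)$. It is therefore $\pm\varphi_*$, which is an isomorphism. Hence $W$ is contractible. ∎

**Theorem 5.2.2.** *Let $A_3,\dots,A_n$ be finite abelian groups.*

1. *There is a finite connected quandle with $HQ_2=0$ and $HQ_k\cong A_k$ for $3\le k\le n$ if and only if*
$$\prod_{j=3}^k|A_j|^{(-1)^{k-j}}\ \text{ is an integer for every }k\text{ with }3\le k\le n.$$
2. *There is a finite connected quandle with $HQ_k\cong A_k$ for $4\le k\le n$ if and only if there are positive integers $c_3,\dots,c_n$ with $|A_k|=c_{k-1}c_k$ for $4\le k\le n$.*

*Proof.* The products in (1) are the numbers $c_k$ determined by $c_2=1$ and $|A_k|=c_{k-1}c_k$. Both conditions are thus necessary by Theorem 2.3.2. The condition in (1) is sufficient by Lemma 5.2.1 and Corollary 5.1.3. For (2), apply (1) with $\mathbb Z/c_3$ in degree $3$. ∎

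In particular, every finite abelian group occurs as $HQ_k$, for any given $k\ge3$, with $HQ_2=\dots=HQ_{k-1}=0$.

**Remark 5.2.3.** The restriction to finitely many degrees is unavoidable. There are uncountably many infinite sequences with admissible orders, and only countably many finite quandles.

Further constraints appear when $HQ_2(Q)\ne0$. Let $r_k$ be the $p$-rank of $HQ_k(Q)$, and suppose that $r_2>0$. The largest $p$-quotient $P$ of the finite group $\pi_1(Q,x)$ needs exactly $r_2$ generators. The group $H^2(P;\mathbb F_p)$ injects into $H^2(\Pi(Q);\mathbb F_p)$, which has dimension $r_2+r_3$. The Golod–Shafarevich inequality [25] therefore gives
$$r_2+r_3>r_2^2/4.$$
For instance, the pair $HQ_2=(\mathbb Z/p)^5$, $HQ_3=\mathbb Z/p^5$ does not occur, although its orders are admissible.

### 5.3. Highly connected finite extensions

The universal covering of a finite connected quandle is finite, but it need not be simply connected [7]. With more general surjections, we can kill any finite number of homotopy groups. The next lemma adapts Dror's acyclic tower [6] to graded spaces.

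**Lemma 5.3.1.** *Let $k\ge2$. Let $E$ have type II, with $H_1(E)=\mathbb Z$ and $H_i(E)=0$ for $2\le i<k$. There is a fibration $E'\to E$ with fibre $K(A,k-1)$, for a finite abelian group $A$, such that $H_1(E')=\mathbb Z$ and $H_i(E')=0$ for $2\le i\le k$.*

*Proof.* For a finite $\mathbb Z[t^{\pm1}]$-module $D$, let $D^u$ be the Fitting summand on which $t-1$ is nilpotent. This is an exact functor. Let $F$ be the page of $E$. By Milnor's sequence, the hypothesis is equivalent to $H_i(F)^u=0$ for $1\le i<k$.

Put $A=H_k(F)^u$. Filtering $A$ by trivial modules shows that $t-1$ is invertible on $\operatorname{Ext}(H_{k-1}(F),A)$. Hence the projection $H_k(F)\to A$ lifts to a $t$-invariant class in $H^k(F;A)$. By Milnor's sequence, this class extends to a class in $H^k(E;A)$, with twisted coefficients.

Let $E'\to E$ be the fibration with this $k$-invariant. Its page $F'$ lies in a $t$-equivariant fibration
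$$F'\to F\to K=K(A,k).$$
On each $p$-primary part of $A$, the order of $t$ is a power of $p$. So $t$ acts unipotently on $H_*(K)$, and $D^u=0$ implies $H_*(K;D)^u=0$.

We show by induction that $H_j(F')^u=0$ for $1\le j\le k$. Given this in lower degrees, the Serre spectral sequence yields an exact sequence
$$H_{j+1}(F)^u\to H_{j+1}(K)\to H_j(F')^u\to H_j(F)^u\to H_j(K).$$
The map $H_i(F)^u\to H_i(K)$ is an isomorphism for $1\le i\le k$, and $H_{k+1}(K)=0$. So the middle term vanishes. Milnor's sequence for $E'$ completes the proof. ∎

**Theorem 5.3.2.** *For every finite connected quandle $Q$ and every $n\ge1$, there is a surjective morphism $Q'\to Q$ from a finite quandle such that $\Pi(Q')$ is $n$-connected. In particular, $Q'$ is connected and simply connected, and $HQ_k(Q')=0$ for $2\le k\le n+1$.*

*Proof.* Write $Q=Q(G,H,t)$ with $G^\circ$ finite. Starting from $BG$, apply Lemma 5.3.1 for $k=2,\dots,n+1$. Then take an aspherical $(\mathbb Z,n+2)$-model $BG'$ of the resulting space.

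The homomorphism $G'\to G$ is surjective with solvable kernel, and $G'^\circ$ is finite. Moreover $H_1(G')=\mathbb Z$ and $H_i(G')=0$ for $2\le i\le n+1$. As in the proof of Theorem 5.1.2, any lift $t'$ of $t$ normally generates $G'$.

The finite quandle $Q'=Q(G',1,t')$ maps onto $Q$. The total space $W'=BG'\cup_{t'}D^2$ is $(n+1)$-connected, and $\Pi(Q')\simeq\Omega W'$ by Proposition 2.2.2. ∎

## 6. Further developments

The possible pairs $(HQ_2,HQ_3)$ remain to be described. By Remark 5.2.3, this problem involves the numbers of generators and relations of finite $p$-groups.

It would also be interesting to solve the realization problem for involutory quandles and for quandles with several components. Our method covers neither case. The matrix $\tau$ of Section 4.2 has large order, and the page is no longer $\pi$-finite when there are several components.

Finally, we made no attempt to control the size of our quandles. One may ask how large a quandle must be in order to have prescribed homology up to degree $n$.
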